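# Irreducible representations of the deformed three-dimensional Sklyanin algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the finite-dimensional irreducible representations of the deformed three-dimensional Sklyanin algebras whose translation point $\tau$ has infinite order. The lower-order terms of the potential are arbitrary. An irreducible representation of dimension $n$ is determined by the traces of the three generators. The vector of traces is a critical point of a commutative cubic polynomial, whose leading term is the abelianized Sklyanin potential at the point $n\tau$. A critical point comes from an irreducible representation exactly when six associated points of the elliptic curve avoid explicit resonances. In particular, there are at most eight irreducible representations in each dimension, and generically exactly eight. For points of infinite order this solves a problem raised by Walton and proves a conjecture of Gaddis for these algebras. If $\tau$ has finite order $N$, the classification holds in the dimensions $n<N/6$.

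## Contents

1. Introduction
2. Chains on the elliptic curve
3. The cubic polynomials $F_n$
4. Highest vectors
5. Construction of the representations
6. The irreducibility criterion
7. Classification and its consequences
8. Appendix A: dimension two

# 1 Introduction

We first review the algebras and what is known about their representations, and then describe our results. The ground field is $\mathbb C$.

## 1.1 An overview

**Deformed Sklyanin algebras.** Let $abc\neq0$ and $(a^3+b^3+c^3)^3\neq(3abc)^3$. Consider the cyclically invariant trilinear form on $\mathbb C^3$

$$W(w,y,z)=\sum_{(i,j,k)}w_i\,(a\,y_jz_k+b\,y_kz_j+c\,y_iz_i),\tag{1.1}$$

where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Fix a symmetric bilinear form $Q$ and a linear form $\ell$. The deformed Sklyanin algebra $A$ has generators $x_1,x_2,x_3$ and relations

$$A:\qquad a\,x_jx_k+b\,x_kx_j+c\,x_i^2+\sum_{l=1}^3Q_{il}\,x_l+\ell_i=0 .\tag{1.2}$$

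With $X=(x_1,x_2,x_3)$, they say that $r(w):=W(w,X,X)+Q(w,X)+\ell(w)$ vanishes for all $w\in\mathbb C^3$. For $Q=0$, $\ell=0$ this is the Sklyanin algebra $S$ of [1, 2]. The one-dimensional representations of $A$ are the critical points of

$$F(z)=\tfrac13W(z,z,z)+\tfrac12Q(z,z)+\ell(z).\tag{1.3}$$

The geometric data are the elliptic curve and the point

$$E:\ abc\,(z_1^3+z_2^3+z_3^3)=(a^3+b^3+c^3)\,z_1z_2z_3,\qquad \tau=(b:a:c)\in E .\tag{1.4}$$

The origin of $E$ is $(1:-1:0)$. Thus $\tau$ is the negative of the point $(a:b:c)$ usually denoted by $\sigma$. For $u\in E$ we write $\hat u$ for a nonzero vector representing $u$.

**The classification problem.** Matrix solutions of (1.2) describe the vacua of the marginal and relevant deformations of $\mathcal N=4$ super Yang–Mills theory [13, 4]. Walton [17] proved that $S$ has no nontrivial finite-dimensional irreducible representations when $\tau$ has infinite order. The representations of $S$ at points of finite order were described in [17, 7, 18]. The classification for the deformed algebras was raised in [17, §5.2].

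Gaddis [10, Conjecture 4.12] proposed a dichotomy for three-dimensional PBW deformations of Artin–Schelter regular algebras that satisfy no polynomial identity. Either all their finite-dimensional simple modules are one-dimensional, or there are simple modules of arbitrarily large dimension.

**Related results.** Le Bruyn, Smith and Van den Bergh [12] studied the homogenizations of the algebras $A$, together with their point and line modules. Etingof and Ginzburg [9] interpreted the central quotients of $A$ as noncommutative affine cubic surfaces. Rains [14, 15] developed a general theory of noncommutative rational surfaces, in which sheaves disjoint from the anticanonical curve are governed by roots. That theory describes one central quotient at a time, in terms of blow-up data. We are not aware of an earlier classification in terms of the coefficients of (1.2), or of a count over all central characters. For the degeneration $c=0$, families of vacua deforming the representations of $sl_2$ are known in the physics literature [8].

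We use line modules in the role of Verma modules. This idea comes from Le Bruyn and Smith [11] and from the work of Smith and Staniszkis [16] on the four-dimensional Sklyanin algebra.

## 1.2 Purpose of the paper

Fix $n\ge1$. Throughout the paper we assume that

$$j\tau\neq0\qquad\text{for }1\le j\le 6n .\tag{1.5}$$

**The trace equations.** We construct a cubic polynomial

$$F_n(t)=(a_n+b_n)\,t_1t_2t_3+\tfrac{c_n}{3}\,(t_1^3+t_2^3+t_3^3)+\tfrac12Q_n(t,t)+\ell(t)+\epsilon_n(t)+\mathrm{const},\tag{1.6}$$

with $F_1=F$. Here $(b_n:a_n:c_n)=n\tau$, and the scale is fixed by

$$\frac{(a_n+b_n)^3+c_n^3}{a_nb_n}=\frac{(a+b)^3+c^3}{ab}.\tag{1.7}$$

The symmetric form $Q_n$ is linear in $Q$, and the linear form $\epsilon_n$ is quadratic in $Q$. Both are computed by a linear recursion. We prove that the *trace vector* $t=(\operatorname{tr}x_1,\operatorname{tr}x_2,\operatorname{tr}x_3)$ of an $n$-dimensional irreducible representation is a critical point of $F_n$. For $Q=0$ this means

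$$(a_n+b_n)\,t_jt_k+c_n\,t_i^2+\ell_i=0 .\tag{1.8}$$

In other words, the traces in dimension $n$ form a one-dimensional representation of a deformed Sklyanin algebra with $\tau$ multiplied by $n$.

**Resonances.** The second differential of $F_n$ at $t$ gives a section of a line bundle of degree six on $E$:

$$h_t(u)=F_n''(t)\big(\hat u,\widehat{u+n\tau}\big).\tag{1.9}$$

We call $t$ *resonant* if $h_t$ vanishes on a divisor $(u_1)+(u_2)+(u_3)$, with multiplicities taken into account, such that

$$u_1+u_2+u_3=-(n+k)\tau\qquad\text{for some }1\le k\le n-1 .\tag{1.10}$$

In particular, for $n\ge2$ a point with $h_t\equiv0$ is resonant.

**Classification.** Our main result is Theorem 7.1. *The trace vector is a bijection from the isomorphism classes of $n$-dimensional irreducible representations of $A$ onto the nonresonant critical points of $F_n$.* Each representation is obtained as a quotient of one line module by another. It follows that there are at most eight irreducible representations of dimension $n$, and exactly eight for every $Q$ and generic $\ell$. The conjecture of Gaddis for the algebras (1.2) with $\tau$ of infinite order also follows.

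If $\tau$ has infinite order, (1.5) holds for all $n$ and the classification is complete. If $\tau$ has finite order $N$, we do not treat the dimensions $n\ge N/6$.

**Organization of the paper.** Section 2 introduces chains, which describe the diagonals of the generators in a suitable basis. Section 3 defines $F_n$ by summing $F$ along a chain. In Section 4 we find a highest vector in every irreducible representation and derive the trace equations. Section 5 attaches a representation to every critical point, and Section 6 decides when it is irreducible. The classification is stated in Section 7. Appendix A solves the case $n=2$ by an independent computation.

# 2 Chains on the elliptic curve

## 2.1 The Sklyanin forms

Let $V$ be the space of linear forms on $\mathbb C^3$ and let $\mathcal L=\mathcal O(1)|_E$. Then $H^0(\mathcal L)=V$ and $H^0(\mathcal L^2)=S^2V$. Denote by $\mathcal L_\delta$ the pull-back of $\mathcal L$ under $u\mapsto u+\delta$. The zeros of a section of $\mathcal L_\delta$ add up to $-3\delta$.

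For $\delta=(b':a':c')\in E$ with $3\delta\ne0$, let $W_\delta$ be the form (1.1) with coefficients $a',b',c'$. It is defined up to a factor, and $W=W_\tau$. We use two facts from [2].

**(W1)** For $u\in E$ the bilinear form $W_\delta(\cdot,\cdot,\hat u)$ has rank two, and

$$W_\delta(\cdot,\widehat{u+\delta},\hat u)=W_\delta(\hat u,\cdot,\widehat{u+\delta})=W_\delta(\widehat{u+\delta},\hat u,\cdot)=0 .\tag{2.1}$$

**(W2)** The bilinear forms vanishing on all pairs $(\widehat{u+\delta},\hat u)$ are exactly the forms $W_\delta(w,\cdot,\cdot)$.

They have the following consequences.

**(W3)** For $u,v\in E$, the linear form $W_\delta(\cdot,\hat v,\hat u)$ vanishes at $u-\delta$ and at $v+\delta$. It is zero only if $v=u+\delta$.

**(W4)** If $2\delta\neq0$, the map $B\mapsto B(\hat u,\widehat{u+\delta})$ is an isomorphism $S^2V\to H^0(\mathcal L\otimes\mathcal L_\delta)$. Indeed, both spaces have dimension six, and a nonzero form $W_\delta(w,\cdot,\cdot)$ is symmetric only if $a'=b'$, that is, $2\delta=0$.

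On the cone over $E$ we have

$$W_\delta(z,z,z)=\frac{(a'+b')^3+c'^3}{a'b'}\,z_1z_2z_3 .$$

The coefficient is nonzero, since otherwise $E$ would be singular. The same inequality shows that the plane cubic $W_\delta(z,z,z)=0$ is smooth. We normalize $W_{n\tau}$ by (1.7), so that $W_{n\tau}(z,z,z)=W(z,z,z)$ on the cone over $E$.

Let $\mathcal H\subset SL_3$ be the Heisenberg group generated by the cyclic permutation of coordinates and by $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi\imath/3}$. It preserves every $W_\delta$ and acts on $E$ by translations. The transposition $\iota$ of the first two coordinates acts on $E$ as $-1$, and $W_\delta(\iota w,\iota y,\iota z)=W_\delta(w,z,y)$.

## 2.2 Definition of chains

Given $u\in E$, write $p_k=\widehat{u+k\tau}$. Put

$$\Pi(u)=\{q:\ W(p_0,p_1,q)+Q(p_0,p_1)=0\}=\{q:\ F''(q)(p_0,p_1)=0\}.\tag{2.2}$$

By (W3), this is an affine plane parallel to $\langle p_0,p_1\rangle$. The affine lines $\Sigma(u)=\Pi(u)/\mathbb Cp_1$ have direction $p_0$. They form an affine bundle $\Sigma\to E$ modelled on $\mathcal L^{-1}$. Consider the equation

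$$W(w,q^+,p_1)+W(w,p_1,q)+Q(w,p_1)=0\qquad\text{for all }w .\tag{2.3}$$

**Lemma 2.1** *Equation (2.3) has a solution $q^+$ if and only if $q\in\Pi(u)$. Its solutions then form one point $[q^+]$ of $\Sigma(u+\tau)$. The map $q\mapsto([q],[q^+])$ is an isomorphism $\Pi(u)\to\Sigma(u)\times\Sigma(u+\tau)$, and*

$$q+\xi p_0-\eta p_1\ \mapsto\ ([q]+\xi p_0,\ [q^+]+\eta p_1).\tag{2.4}$$

*There is an $\mathcal L$-valued function $\phi$ on $\Sigma$ such that*

$$F'(q)(p_0)=\phi([q]),\qquad F'(q)(p_1)=\phi([q^+]).\tag{2.5}$$

**Proof.** By (W1), the forms $W(\cdot,q^+,p_1)$ are exactly the linear forms vanishing at $p_0$, and such a form determines $q^+$ modulo $p_2$. So (2.3) is solvable exactly when its other two terms add up to zero at $w=p_0$. This is the condition $q\in\Pi(u)$. Setting $w=p_2$ gives $q^+\in\Pi(u+\tau)$.

Adding $p_0$ to $q$ does not change (2.3). Subtracting $p_1$ from $q$ is compensated by adding $p_1$ to $q^+$. This proves (2.4).

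Since $F''(q)(p_0,p_1)=0$ on $\Pi(u)$, the value $F'(q)(p_0)$ depends only on $[q]$. This defines $\phi$. Finally, set $w=q$ and $w=q^+$ in (2.3) and subtract. By cyclicity we get $F'(q)(p_1)=F'(q^+)(p_1)$. ■

We call $[q]$ the *start* and $[q^+]$ the *end* of $q$. On each fibre of $\Sigma$, the function $\phi$ is a polynomial of degree at most two. Its quadratic coefficient is $W(p_0,p_0,p_0)$.

A *chain* of length $n$ at $u$ is a sequence $q_k\in\Pi(u+(k-1)\tau)$, $1\le k\le n$, in which the end of $q_k$ is the start of $q_{k+1}$. Equivalently, it is an arbitrary sequence of points $s_k\in\Sigma(u+k\tau)$, $0\le k\le n$, where $q_k$ has start $s_{k-1}$ and end $s_k$. Set

$$t=\sum_{k=1}^nq_k,\qquad G=\sum_{k=1}^nF(q_k).\tag{2.6}$$

Moving an intermediate point $s_k$ by $\xi p_k$ changes $q_k$ by $-\xi p_k$ and $q_{k+1}$ by $\xi p_k$. This does not change $t$, and by (2.5) it does not change $G$. Hence $t=T_n(s_0,s_n)$ depends only on the endpoints, and

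$$T_n(s_0+\xi p_0,\ s_n+\eta p_n)=T_n(s_0,s_n)+\xi p_0-\eta p_n .\tag{2.7}$$

Thus $T_n$ identifies $\Sigma(u)\times\Sigma(u+n\tau)$ with a plane $\Pi_n(u)$ parallel to $\langle p_0,p_n\rangle$. The sum $G$ is a function on this plane, with derivatives

$$\partial_{p_0}G=\phi(s_0),\qquad \partial_{p_n}G=\phi(s_n).\tag{2.8}$$

**Symmetries.** The equations of a chain are linear in $(Q,q_1,\dots,q_n)$ and $\mathcal H$-equivariant. The shift of generators $X\to X+z$ replaces $F$ by $F(\cdot+z)$, up to a constant, and a chain $(q_k)$ by $(q_k-z)$. Finally, put $Q^\iota=Q(\iota\cdot,\iota\cdot)$ and $\ell^\iota=\ell\circ\iota$. Then the *reversed* sequence $(\iota q_n,\dots,\iota q_1)$ is a chain for $(Q^\iota,\ell^\iota)$ at $-u-n\tau$. It has sum $\iota t$ and the same value of $G$.

# 3 The cubic polynomials $F_n$

A general point $t$ lies on six of the planes $\Pi_n(u)$. We show that the six corresponding values of $G$ coincide.

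**Proposition 3.1** *There is a unique polynomial $F_n$ whose restriction to every plane $\Pi_n(u)$ equals $G$. It has the form (1.6), and $\Pi_n(u)=\{t:h_t(u)=0\}$. For $t=T_n(s_0,s_n)$ we have*

$$F_n'(t)(p_0)=\phi(s_0),\qquad F_n'(t)(p_n)=\phi(s_n).\tag{3.1}$$

**Proof.** By (W3), the plane $\Pi_n(u)$ has an equation $W_{n\tau}(p_0,p_n,t)+\rho(u)=0$. Here $\rho$ is a section of $\mathcal L\otimes\mathcal L_{n\tau}$, linear in $Q$. By (W4), $\rho(u)=Q_n(p_0,p_n)$ for a unique symmetric form $Q_n$.

Apply Lemma 2.1 to the data $(W_{n\tau},Q_n,\ell)$, and denote the resulting objects by $\widetilde\Pi,\widetilde\Sigma,\widetilde F,\widetilde\phi$. Then $\widetilde\Pi(u)=\Pi_n(u)$. This plane has two product decompositions,

$$\Sigma(u)\times\Sigma(u+n\tau)\qquad\text{and}\qquad\widetilde\Sigma(u)\times\widetilde\Sigma(u+n\tau).$$

By (2.4) and (2.7), they have the same linear parts. Comparing the first factors, and then the second factors, gives two isomorphisms $\Sigma\to\widetilde\Sigma$ with identity linear part. Their difference is a section of $\mathcal L^{-1}$, so they coincide. We identify $\widetilde\Sigma$ with $\Sigma$.

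The function $R=G-\widetilde F$ on $\Pi_n(u)$ then satisfies

$$\partial_{p_0}R=(\phi-\widetilde\phi)(s_0),\qquad\partial_{p_n}R=(\phi-\widetilde\phi)(s_n).$$

By the normalization (1.7), $\phi-\widetilde\phi$ is affine on the fibres of $\Sigma$. Its slope is a section $\Delta(Q)$ of $\mathcal L^2$. Thus $\Delta:S^2V\to S^2V$ is linear and commutes with $\mathcal H$. By (2.7),

$$\partial_{p_0}^2R=\Delta(Q)(p_0,p_0),\qquad \partial_{p_n}^2R=-\Delta(Q)(p_n,p_n).$$

Reversal of chains gives $(Q^\iota)_n=(Q_n)^\iota$. It preserves $R$ and exchanges the two directions. Therefore $\Delta(Q^\iota)=-\Delta(Q)^\iota$.

On the other hand, $S^2V$ is the sum of two copies of one irreducible $\mathcal H$-module, with bases $\{z_i^2\}$ and $\{z_jz_k\}$. The isomorphism $z_i^2\mapsto z_jz_k$ between them commutes with $\iota$. So every $\mathcal H$-endomorphism of $S^2V$ commutes with $\iota$. Hence $\Delta=0$.

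It follows that $\phi-\widetilde\phi$ is a section of $\mathcal L$, that is, a linear form $\epsilon_n$. It is quadratic in $Q$. The function $R-\epsilon_n$ is constant on each plane. It is therefore a regular function of $u\in E$, hence a constant. So $F_n=\widetilde F+\epsilon_n+\mathrm{const}$ has the required restrictions.

The equation of $\Pi_n(u)$ is (2.2) for $\widetilde F$, and (3.1) follows from (2.8). Every $t$ lies on one of the planes, because a section of a line bundle of degree six has a zero. This proves uniqueness. ■

To compute $F_n$, one solves the linear equations (2.3) successively and interpolates (2.6) from four of the planes. Every step of the construction is a linear problem of constant rank. Hence the coefficients of $F_n$ are regular functions of $(a,b,c)$ wherever (1.5) holds. The shift $X\to X+z$ replaces $F_n$ by $F_n(\cdot+nz)$, up to a constant.

**Lemma 3.1** *The linear map $(Q,t)\mapsto h_t$ is onto $H^0(\mathcal L\otimes\mathcal L_{n\tau})$. Its kernel consists of the pairs $(Q,nz)$ with $F''(z)=0$. If $t$ is a critical point of $F_n$ and $h_t\equiv0$, a shift of generators turns $A$ into $S$ and $t$ into $0$.*

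**Proof.** If $F''(z)=0$, the constant sequence $z$ is a chain at every $u$, so $h_{nz}\equiv0$.

Conversely, let $h_t\equiv0$. The starting points $s_0(u)$ form a section of $\Sigma$, and hence of the bundle with fibres $\mathbb C^3/\mathbb Cp_1$. Every section of this bundle comes from a constant vector $z$, because $H^1(\mathcal L_\tau^{-1})\to H^1(\mathcal O)^3$ is injective by Serre duality. Then $z\in\Pi(u)$ for all $u$, so $F''(z)=0$ by (W4).

After the shift by $z$ we have $Q=0$. Now $W_{n\tau}(p_0,p_n,t)\equiv0$ forces $t=0$. If this point is critical, then $\ell=0$. The kernel has dimension three, so the image has dimension six. ■

# 4 Highest vectors

## 4.1 Line modules

Let $C=\{\phi=0\}\subset\Sigma$. For $s\in\Sigma(u)$ choose $q\in\Pi(u)$ with start $s$, and $q^-\in\Pi(u-\tau)$ with end $s$. Equation (2.3) for the pair $(q^-,q)$ and cyclicity give

$$r(p_0)=W(p_0,\,X-q^-,\,X-q)+\phi(s).\tag{4.1}$$

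Let $s\in C$ and let $M$ be an $A$-module.

- A *highest vector of weight $s$* is a nonzero $e\in M$ with $(X-q)e\in p_1\otimes M$.
- A *highest covector of weight $s$* is a nonzero $f\in M^*$ with $f\circ(X-q^-)\in p_{-1}\otimes M^*$.

For finite-dimensional $M$, the matrices $\iota X^{\mathbf T}$ make $M^*$ a module over the algebra with data $(Q^\iota,\ell^\iota)$. Highest covectors of $M$ are the highest vectors of this *dual module*. So each statement about vectors has a counterpart for covectors, obtained by reversing chains.

Let $L_s$ be the module freely generated by a highest vector of weight $s$. It is the quotient of $A$ by the left ideal generated by the elements $\xi(X-q)$, where $\xi\in V$ and $\xi(p_1)=0$. Filter $A$ and $L_s$ by degree. We need two known facts.

First, $\operatorname{gr}A=S$. This is the PBW theorem [6] for the Koszul algebra $S$. Its hypotheses follow from the identity $\sum x_ir_i=\sum r_ix_i$ in the free algebra, where $r_i$ are the left-hand sides of (1.2). See also [5].

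Second, a point module over $S$ has a minimal resolution $0\to S(-2)\to S(-1)^2\to S$ [3]. By (4.1), its only syzygy lifts to $A$. Hence $\operatorname{gr}L_s$ is the point module of $p_1$, and the part of $L_s$ of degree at most $k$ has dimension $k+1$.

**Lemma 4.1** *Let $M$ be a module of dimension $n$ with trace vector $t$, generated by a highest vector $e_1$ of weight $s_0$. Then $M$ has a basis $e_1,\dots,e_n$ such that, with $e_{n+1}=0$,*

$$Xe_k=p_k\,e_{k+1}+q_k\,e_k+(\text{terms in }e_1,\dots,e_{k-1}).\tag{4.2}$$

*The $q_k$ form a chain with start $s_0$ and end $s_n\in C$. We have $t=T_n(s_0,s_n)$, and $e_n^*$ is a highest covector of weight $s_n$.*

*The same holds for $M\otimes R$, where $R$ is a local Artinian algebra, $s_0$ is an $R$-point of $C$, and the reduction of $e_1$ generates $M$.*

**Proof.** Put $N_k=\langle e_1,\dots,e_k\rangle$. Suppose that $Xe_j\in p_je_{j+1}+\mathbb C^3\otimes N_j$ for $j\le k$. For $k=1$ this defines $e_2$.

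The relation $r(w)e_k=0$ gives $W(w,Xe_{k+1},p_k)\in N_{k+1}$ for all $w$. By (W1),

$$Xe_{k+1}\in p_{k+1}\otimes M+\mathbb C^3\otimes N_{k+1},$$

which defines $e_{k+2}$. The spaces $N_k$ grow until they form a submodule, so $e_1,\dots,e_n$ is a basis. Expanding $e_{n+1}$ in this basis gives (4.2).

The coefficient of $e_{k+1}$ in $r(w)e_k=0$ is equation (2.3) for $(q_k,q_{k+1})$. Also $q_1$ represents $s_0$. Thus $(q_k)$ is a chain, and its sum is $t$. The last row of (4.2) shows that $e_n^*\circ(X-q_n)\in p_{n-1}\otimes M^*$. Applying $e_n^*$ to (4.1) at the point $s_n$ gives $\phi(s_n)=0$.

Over $R$ the argument is the same. The maps in (W1) have constant rank, and a set of vectors is a basis if its reduction is one. ■

The same induction gives a basis $e_1,e_2,\dots$ of $L_s$ satisfying (4.2) for all $k$, with $e_{k+1}$ of degree $k$.

**Lemma 4.2** *Let $s\in C$ lie over $u$.*

*(i) Let $s'\in C$ lie over $u+n\tau$. The highest vectors of weight $s'$ and degree at most $n$ in $L_s$ span at most a line. Such a vector has degree $n$ and generates a submodule of codimension $n$ isomorphic to $L_{s'}$.*

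*(ii) Every submodule of codimension $n$ arises in this way, and the quotient has trace vector $T_n(s,s')$.*

**Proof.** (i) If the vector has degree $k\le n$, comparison of leading terms shows that $p_{k+1}$ and $p_{n+1}$ are proportional. So $k=n$. A suitable combination of two such vectors has smaller degree, hence is zero. The induced map $\operatorname{gr}L_{s'}\to\operatorname{gr}L_s$ is an isomorphism onto the part of degree at least $n$.

(ii) The vectors $e_1,\dots,e_n$ give a basis of the quotient. Modify $e_{n+1}$ and $e_{n+2}$ by lower terms so that they lie in the submodule. Then $Xe_{n+1}=p_{n+1}e_{n+2}+q_{n+1}e_{n+1}$. As in Lemma 4.1, the pair $(q_n,q_{n+1})$ satisfies (2.3). So $e_{n+1}$ is a highest vector of weight $s_n$, and (i) applies. ■

By (2.7), the point $s'$ is determined by $s$ and the trace vector. Therefore $L_s$ has at most one $n$-dimensional quotient with a given trace vector. By Schur's lemma, the highest vectors of a given weight in an irreducible $n$-dimensional module span at most a line.

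## 4.2 The trace equations

**Proposition 4.1** *Every irreducible module $M$ of dimension $n$ has a highest vector. Its trace vector $t$ is a critical point of $F_n$.*

**Proof.** Put $\gamma=F_n'(t)\in V$. By Lemma 4.1 and (3.1), a highest vector over $u$ implies $\gamma(p_0)=\gamma(p_n)=0$. Dually, a highest covector over $u$ implies $\gamma(p_{-n})=\gamma(p_0)=0$. Lemma 4.1 and its dual also show that $M$ has a highest vector if and only if it has a highest covector.

Choose a component of $C$ dominating $E$. Let $\pi:\Gamma\to E$ be its smooth projective model, of degree $\nu\le2$. Let $\Gamma^\circ\subset\Gamma$ be the part that maps to $\Sigma$. By (4.1), there is a complex of vector bundles on $\Gamma^\circ$:

$$M\ \xrightarrow{\ X-q\ }\ (\mathbb C^3/\mathbb Cp_1)\otimes M\ \xrightarrow{\ W(p_0,\,X-q^-,\,\cdot\,)\ }\ \mathcal L\otimes M .\tag{4.3}$$

At each point, the kernel of the first map consists of the highest vectors. The cokernel of the second is dual to the space of highest covectors.

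If (4.3) is not generically exact, such vectors or covectors exist over infinitely many $u$. Then $\gamma=0$ and we are done. So assume that (4.3) is generically exact.

*The determinant of the complex.* It is a nonzero rational section $D$ of $\pi^*(\mathcal L_\tau\otimes\mathcal L^{-1})^n$. Each of the two maps drops rank by at most one at any point. The Smith normal form therefore gives $\operatorname{div}D=Z-Z'$ on $\Gamma^\circ$, with the following divisors. The multiplicity of $x$ in $Z$ is the largest $j$ for which $M\otimes\mathcal O_x/\mathfrak m_x^j$ has a highest vector with nonzero reduction. The divisor $Z'$ is defined in the same way using covectors.

We claim that $D$ has no zeros or poles outside $\Gamma^\circ$. Near such a point write $q=q^0+\lambda p_0$, where $q^0$ is regular and $\lambda$ has a pole. Then $q^-=-\lambda p_0+O(1)$. Complete $p_0,p_1$ to a local basis by a vector $w$.

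Up to sign, $D$ is the ratio of two determinants. The numerator is that of the $p_0$-component of the first map, which is $-\lambda+O(1)$. The denominator is that of the second map on $w\otimes M$, which is $\lambda W(p_0,p_0,w)+O(1)$. Since a root of $\phi$ goes to infinity, $W(p_0,p_0,p_0)=0$ at this point. Also $W(p_0,p_0,p_1)=0$, whereas $W(p_0,p_0,\cdot)\ne0$ by (W3). So $W(p_0,p_0,w)\neq0$, and the claim follows.

Abel's theorem now gives $\deg Z=\deg Z'$ and

$$\operatorname{sum}(\pi_*Z')-\operatorname{sum}(\pi_*Z)=3\nu n\tau ,\tag{4.4}$$

where the sums are taken in the group $E$. The right-hand side is nonzero by (1.5). Hence $M$ has a highest vector.

*Vanishing of $\gamma$.* Suppose that $\gamma\neq0$. Let $B$ be the divisor of common zeros of $\gamma(\hat u)$ and $\gamma(\widehat{u+n\tau})$. Let $B'$ be its translate by $n\tau$. Lemma 4.1 over $\mathcal O_x/\mathfrak m_x^j$ and (3.1) give $Z\le\pi^*B$ and $Z'\le\pi^*B'$.

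In particular $B\ne0$. Since $\operatorname{div}\gamma$ has degree three, either $B=(v)$ or $B=(v)+(v+n\tau)$ for some $v$. In the first case the left-hand side of (4.4) equals $jn\tau$ with $j=\deg Z\le\nu$. In the second case it equals $jn\tau$ with $j=j_0+j_2\le2\nu$. Here $j_0$ is the multiplicity of $v$ in $\pi_*Z$, and $j_2$ is that of $v+2n\tau$ in $\pi_*Z'$.

In both cases $(3\nu-j)n\tau=0$ with $1\le3\nu-j\le6$. This contradicts (1.5). ■

Lemma 4.1 over the same Artinian rings also gives, for $h_t\not\equiv0$,

$$Z\le\pi^*\operatorname{div}h_t(u),\qquad Z'\le\pi^*\operatorname{div}h_t(u-n\tau).\tag{4.5}$$

# 5 Construction of the representations

Let $t$ be a critical point of $F_n$ and let $h_t(u)=0$. Then $t=T_n(s_0,s_n)$ for unique points $s_0,s_n$ over $u$ and $u+n\tau$. By (3.1), both lie on $C$.

**Proposition 5.1** *The module $L_{s_0}$ has a highest vector of weight $s_n$ and degree $n$. Hence*

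$$M(t,u)=L_{s_0}/L_{s_n}$$

*is a module of dimension $n$ with trace vector $t$.*

**Proof.** We let all the parameters vary. Let $\mathcal P\subset\mathbb C^3$ be the Zariski open set of admissible triples $(a,b,c)$ satisfying (1.5). Let $\mathcal B=\mathcal P\times S^2V\times\mathbb C^3$ be the space of triples $(W,Q,t)$. By (1.6), there is a unique $\ell$ for which $t$ is critical. Put

$$\mathcal X=\{(W,Q,t,u):\ h_t(u)=0\}.$$

This is a vector bundle of rank eight over the universal curve on $\mathcal P$. So $\mathcal X$ is smooth and irreducible, of dimension $12$. The space $\mathcal Y$ of parameters $(W,Q,\ell)$ also has dimension $12$.

The filtered pieces of $L_{s_0}$ have constant dimension, so they form vector bundles on $\mathcal X$. Hence the existence of the required vector is a closed condition. Let $\mathcal X^*$ be the set of points where the vector exists and the quotient is irreducible. It suffices to show that $\mathcal X^*$ is Zariski dense.

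For $(a,b,c)=(1,-1,0)$, $Q=-\mathrm{Id}$ and $\ell=0$, the relations (1.2) define $U(sl_2)$. For any parameters, the $n$-dimensional representations are the critical points of the $PGL_n$-invariant function

$$\operatorname{tr}\big(\tfrac13W(X,X,X)+\tfrac12Q(X,X)+\ell(X)\big)$$

on triples of matrices. The irreducible $n$-dimensional representation of $sl_2$ has no self-extensions. So at this critical point the Hessian is nondegenerate on a slice transversal to the orbit. By the implicit function theorem, all nearby algebras have an irreducible representation of dimension $n$.

By Proposition 4.1 and Lemma 4.2, the image of $\mathcal X^*$ in $\mathcal Y$ thus contains a nonempty Euclidean open set. Comparing dimensions, we see that $\mathcal X^*$ is dense in $\mathcal X$. ■

By Lemma 4.2(i), the modules $M(t,u)$ form an algebraic family over $\mathcal X$.

**Proposition 5.2** *If $h_t\not\equiv0$, the semisimplification of $M(t,u)$ does not depend on the zero $u$ of $h_t$.*

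**Proof.** Consider the points of $\mathcal B$ with the following two properties. The section $h_t$ has six simple zeros $u_1,\dots,u_6$. The quadratic form $F_n''(t)$ does not vanish at any of the points $u_i$ and $u_i+n\tau$. By Lemma 3.1 and (W4), $F_n''(t)$ ranges over all symmetric forms. So these properties hold on a nonempty Zariski open set.

Take a point of this set that lies in the image of $\mathcal X^*$. Let $M$ be the corresponding irreducible module. Write $t=T_n(s_0^i,s_n^i)$ at $u_i$. By (3.1) and the second property, $s_0^i$ and $s_n^i$ are simple roots of $\phi$ on their fibres. Hence $C\to E$ is étale at these points, and the horizontal part of $C$ is reduced of degree two.

Since $h_t\not\equiv0$, the complex (4.3) is generically exact on each horizontal component. Add the divisors $Z$ and $Z'$ over these components. By (4.5), $Z$ is a reduced divisor consisting of some of the points $s_0^i$. Similarly, $Z'$ consists of some of the points $s_n^i$. By Lemma 4.1 and its dual, $s_0^i$ occurs in $Z$ if and only if $s_n^i$ occurs in $Z'$.

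Now (4.4) reads $(\deg Z)\,n\tau=6n\tau$, so $\deg Z=6$. Thus $M$ has highest vectors of all six weights, and $M(t,u_i)\cong M$ for all $i$.

The points just considered are dense in $\mathcal B$. Where $h_t\not\equiv0$, the map $\mathcal X\to\mathcal B$ is finite and flat of degree six. For any element of the free algebra, its trace on $M(t,u)$ is a regular function on $\mathcal X$. This function equals its fibrewise average on a dense set, hence on this whole locus. So the character of $M(t,u)$ is independent of $u$. ■

# 6 The irreducibility criterion

## 6.1 Joining two chains

Let $n=k+m$ with $k,m\ge1$. Choose $\theta\in E$ with $3\theta=(m-k)\tau$, and put

$$\alpha=k\tau+\theta,\qquad\beta=m\tau-\theta .$$

Then

$$\beta-\alpha=\theta,\quad\alpha+\beta=n\tau,\quad2\alpha-\beta=k\tau,\quad3\alpha=(n+k)\tau,\quad3\beta=(n+m)\tau .\tag{6.1}$$

In particular, $W_\alpha$ and $W_\beta$ are defined. In this section $t'$ and $t''$ are vectors and $t=t'+t''$. We say that $(t',t'')$ is *joined at $u$* if

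$$t'=T_k(s_0,s_k),\qquad t''=T_m(s_k,s_n)$$

for some points $s_0,s_k,s_n$ over $u$, $u+k\tau$, $u+n\tau$.

**Lemma 6.1** *There is a bilinear form $\mathsf N$ on $\mathbb C^3$, depending linearly and $\mathcal H$-equivariantly on $(Q,t',t'')$, with the following properties.*

*(i) The pair $(t',t'')$ is joined at $u$ if and only if $\mathsf N(\cdot,\widehat{u+\alpha})=0$.*

*(ii) The section $\mathsf N(\widehat{u+\beta},\widehat{u+\alpha})$ equals $h_t(u)$ up to a nowhere vanishing factor independent of $(Q,t',t'')$.*

*(iii) Every bilinear form occurs. The kernel of $(Q,t',t'')\mapsto\mathsf N$ consists of the triples $(Q,kz,mz)$ with $F''(z)=0$.*

**Proof.** Put $y=\widehat{u+\alpha}$. By (W3) and (6.1), the linear forms $W_\alpha(\cdot,y,p_k)$ and $W_\beta(\cdot,p_k,y)$ are nonzero. Both vanish at the distinct points $u-\theta$ and $u+2\alpha$. Their ratio is a nowhere vanishing function on $E$, hence a constant. Rescale $W_\beta$ so that

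$$W_\alpha(\cdot,y,p_k)=W_\beta(\cdot,p_k,y).\tag{6.2}$$

Consider the map

$$(t',t'')\ \mapsto\ W_\alpha(\cdot,y,t')+W_\beta(\cdot,t'',y)\in V.\tag{6.3}$$

Its two summands give all forms vanishing at $u+2\alpha$ and at $u-\theta$, respectively. So it is onto. By (2.1) and (6.2), its kernel is spanned by $(p_0,0)$, $(p_k,-p_k)$ and $(0,p_n)$.

By (2.7), the pairs joined at $u$ form a coset of this kernel. They are therefore cut out by adding to (6.3) a section of $V\otimes\mathcal L_\alpha$, linear in $Q$. Such a section is a bilinear form evaluated at $(\cdot,y)$. This defines $\mathsf N$ and proves (i).

Put $w=\widehat{u+\beta}$. By (W3), the forms $W_\alpha(w,y,\cdot)$ and $W_\beta(w,\cdot,y)$ are nonzero and vanish at $p_0$ and $p_n$. By (6.2) they agree at $p_k$. For general $u$ these three vectors are a basis, so the two forms are equal for all $u$. Thus $\mathsf N(w,y)$ depends on $t',t''$ only through $t$, and it is an equation of the plane $\Pi_n(u)$. This proves (ii).

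If $\mathsf N=0$, then $h_t\equiv0$, and $t'\in\Pi_k(u)$ for all $u$. By Lemma 3.1, $t=nz$ and $t'=kz$, where $z$ is the unique point with $F''(z)=0$. The converse follows by taking constant chains. The kernel has dimension three, so the image has dimension nine. ■

**Lemma 6.2** *Put $g=F_n'(t)-F_k'(t')$ and $g^*=F_n'(t)-F_m'(t'')$.*

*(i) If $\operatorname{rank}\mathsf N\le1$, then $g=g^*=0$.*

*(ii) If $\mathsf N$ has rank two, with left kernel $w$ and right kernel $y$, then $g$ is a nonzero multiple of $W_\alpha(w,y,\cdot)$.*

**Proof.** Both $g$ and $g^*$ are quadratic in $(Q,t',t'')$, independent of $\ell$, and invariant under shifts of the generators. By Lemma 6.1(iii), they are quadratic functions of $\mathsf N$. If $(t',t'')$ is joined at $u$, then (3.1) gives

$$g(\hat u)=0,\qquad g^*(\widehat{u+n\tau})=0 .$$

For a general $\mathsf N$ of rank one this happens at three distinct points $u$, with sum $-3\alpha\neq0$. Their translates by $n\tau$ have sum $3\beta\ne0$. Neither triple is collinear, so $g=g^*=0$. By continuity this proves (i).

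A quadratic form vanishing on the matrices of rank one is a combination of $2\times2$ minors. In rank two the cofactor matrix of $\mathsf N$ is $w\otimes y$, for suitably scaled $w$ and $y$. So $g=K(w,y,\cdot)$ for an $\mathcal H$-invariant trilinear form $K$.

Any pair of kernels occurs, so $K(w,\widehat{u+\alpha},\hat u)=0$ for all $w$ and $u$. By (W2), $K(w,\cdot,\cdot)=W_\alpha(\kappa w,\cdot,\cdot)$ for a linear operator $\kappa$. This operator commutes with $\mathcal H$, so it is a scalar. It is nonzero because $g$ depends nontrivially on $t''$. ■

## 6.2 Resonance and reducibility

**Proposition 6.1** *Let $t$ be a critical point of $F_n$ with $h_t\not\equiv0$. The modules $M(t,u)$ are reducible if and only if $t$ is resonant.*

**Proof.** By Proposition 5.2, reducibility does not depend on the zero $u$ of $h_t$.

Suppose that (1.10) holds for some $k$, and put $m=n-k$. The three points in (1.10) add up to $-3\alpha$. The other three zeros of $h_t$ add up to $-3n\tau+3\alpha=-3\beta$. Hence $h_t$ has the same divisor as $\eta(\widehat{u+\beta})\,\xi(\widehat{u+\alpha})$ for some $\eta,\xi\in V$.

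By Lemma 6.1, after rescaling $\eta$ there is a triple with $\mathsf N=\eta\otimes\xi$ whose section (1.9) equals $h_t$. By Lemma 3.1, we can add an element of the kernel in Lemma 6.1(iii) so that this triple becomes $(Q,t',t'')$, with the given $Q$ and with $t'+t''=t$.

By Lemma 6.2(i), $t'$ is critical for $F_k$ and $t''$ is critical for $F_m$. The pair is joined at each of the three points in (1.10). At such a point Proposition 5.1 gives embeddings

$$L_{s_n}\subset L_{s_k}\subset L_{s_0}.$$

By Lemma 4.2(i), their composite is the embedding that defines $M(t,u)$. So this module is reducible.

Conversely, suppose that the modules $M(t,u)$ are reducible. Choose a zero $u$ of $h_t$ such that

$$h_t(u+j\tau)\neq0\qquad\text{for }1\le j<n .\tag{6.4}$$

Such a zero exists. Otherwise some of the six zeros would form a cycle, and $\tau$ would have order less than $6n$.

Let $L_{s_0}/L_{s_k}$ be an irreducible quotient of $M(t,u)$, of dimension $k<n$. Let $t'$ be its trace vector and put $t''=t-t'$. Then $(t',t'')$ is joined at $u$, so $\mathsf N(\cdot,\widehat{u+\alpha})=0$. By Proposition 4.1, $t'$ is critical for $F_k$, so $g=0$.

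Assume that $\mathsf N$ has rank two, with left kernel $w$. Lemma 6.2(ii) gives $W_\alpha(w,\widehat{u+\alpha},\cdot)=0$. By (W1), $w$ represents the point

$$u+2\alpha=(u+k\tau)+\beta .$$

Then $h_t(u+k\tau)=0$ by Lemma 6.1(ii), contrary to (6.4).

Since $h_t\not\equiv0$, it follows that $\mathsf N=\eta\otimes\xi$ has rank one. By Lemma 6.1(ii), $h_t$ vanishes on the divisor of $\xi(\widehat{u+\alpha})$. The sum of this divisor is $-3\alpha=-(n+k)\tau$. Thus $t$ is resonant. ■

# 7 Classification and its consequences

**Theorem 7.1** *Assume (1.5), and let $Q$ and $\ell$ be arbitrary. The trace vector is a bijection from the set of isomorphism classes of $n$-dimensional irreducible representations of $A$ onto the set of nonresonant critical points of $F_n$. The representation with trace vector $t$ is $M(t,u)$, for any zero $u$ of $h_t$.*

**Proof.** By Proposition 4.1 and Lemma 4.2, every irreducible module is of the form $M(t,u)$ with $t$ critical. For $h_t\not\equiv0$ the statement follows from Propositions 5.1, 5.2 and 6.1.

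If $h_t\equiv0$, we may assume by Lemma 3.1 that $A=S$ and $t=0$. Then $M(0,u)$ is a truncated point module. It is irreducible only for $n=1$, when it is the trivial module. This agrees with the definition of resonance. ■

**Corollary 7.1** *Under (1.5), the algebra $A$ has at most eight irreducible representations of dimension $n$. For every $Q$, it has exactly eight for all $\ell$ in a nonempty Zariski open set.*

**Proof.** The cubic part of $F_n$ defines a smooth plane curve. By Bézout's theorem, $F_n$ has eight critical points counted with multiplicity. For fixed $Q$, the map sending $t$ to the value of $\ell$ for which $t$ is critical is finite of degree eight. So it suffices to find one nonresonant $t$ for each $Q$.

The resonant pairs $(Q,t)$ form a closed cone. If it contained $\{Q\}\times\mathbb C^3$, it would contain $\{0\}\times\mathbb C^3$. We may therefore take $Q=0$.

Let $t$ represent the point $-2v-n\tau$, where $v\in E$ is general. By (W3), the zeros of $h_t$ are

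$$-2v-n\tau,\qquad-2v-2n\tau,\qquad v+\varepsilon\quad(2\varepsilon=0).$$

The only sums of three of them that do not depend on $v$ are $-n\tau+\varepsilon$ and $-2n\tau+\varepsilon$, with $\varepsilon$ of order two. By (1.5), none of these satisfies (1.10). ■

**Corollary 7.2** *Let $\tau$ have infinite order. Then exactly one of the following holds.*

*(i) A shift of the generators by scalars turns $A$ into $S$. In this case $A$ has a single finite-dimensional irreducible representation, and it is one-dimensional.*

*(ii) The algebra $A$ has irreducible representations of arbitrarily large finite dimension.*

**Proof.** For $S$, the only critical point of $F_n$ is $0$, and it is resonant for $n\ge2$. This recovers the theorem of Walton [17].

Suppose that no shift turns $A$ into $S$ and that the dimensions are bounded. By Corollary 7.1 there are finitely many irreducible representations. By Lemma 3.1 their sections (1.9) are nonzero. So the starts and ends of their chains lie over a finite set $\Omega\subset E$.

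For any $n$, choose a critical point $t$ of $F_n$ and a zero $u$ of $h_t$. By Lemma 4.2, an irreducible quotient of $M(t,u)$ has a chain starting over $u$. An irreducible submodule has a chain ending over $u+n\tau$. Thus $n\tau\in\Omega-\Omega$ for every $n$, which is impossible. ■

## Main notation

$A$, $S$ – the deformed Sklyanin algebra (1.2) and its homogeneous part.

$W_\delta$ – the form (1.1) attached to $\delta\in E$, with $W=W_\tau$.

$\hat u$, $p_k$ – vectors representing $u$ and $u+k\tau$.

$\Sigma$, $\phi$, $C$ – the affine bundle over $E$, the function (2.5) on it, and the curve of weights $\phi=0$.

$T_n$, $\Pi_n(u)$ – the sum of a chain as a function of its endpoints, and the plane of its values.

$F_n$, $h_t$ – the cubic polynomial of Proposition 3.1 and the section (1.9).

$L_s$, $M(t,u)$ – the line module of weight $s$ and the quotient in Proposition 5.1.

$\mathsf N$ – the bilinear form of Lemma 6.1.

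# 8 Appendix A: dimension two

We derive the trace equations for $n=2$ directly. Write

$$x_i=\tfrac12t_i+\mathbf y_i\cdot\boldsymbol\sigma,\qquad\mathbf y_i\in\mathbb C^3,$$

where $\boldsymbol\sigma$ is the vector of Pauli matrices. Put $\mathsf H=F''(t/2)$ and $\mathsf G_{ij}=\mathbf y_i\cdot\mathbf y_j$. The traceless and scalar parts of (1.2) are

$$\imath(a-b)\,\mathbf y_j\times\mathbf y_k+\sum_l\mathsf H_{il}\,\mathbf y_l=0,\qquad (\partial_iF)(t/2)+(a+b)\mathsf G_{jk}+c\,\mathsf G_{ii}=0 .\tag{A.1}$$

Here $a\ne b$, since $2\tau\neq0$. By the first equation the $\mathbf y_i$ span a Lie subalgebra. So the representation is irreducible exactly when they form a basis.

Let $d$ be the determinant of this basis. Then $d^2=\det\mathsf G$, and the first equation reads $\mathsf H=-\imath(a-b)\,d\,\mathsf G^{-1}$. Hence $\det\mathsf H\neq0$ and

$$\mathsf G=-\frac{\operatorname{adj}\mathsf H}{(a-b)^2}.$$

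The second equation in (A.1) now says that $t$ is a critical point of

$$2F(t/2)-\frac{\det F''(t/2)}{(a-b)^2}.\tag{A.2}$$

The nonresonant pairs $(Q,t)$ are dense, so (A.2) equals $F_2$ up to a constant. Its cubic part is that of (1.6) with

$$(a_2,b_2,c_2)=\frac{\big(b(c^3-a^3),\ a(b^3-c^3),\ c(a^3-b^3)\big)}{(a-b)^3}.$$

This is the duplication formula on $E$, in the normalization (1.7).

Finally, take $k=m=1$ and $\theta=0$ in Lemma 6.1. For $t'=t''=t/2$, equation (2.3) shows that $\mathsf N$ is proportional to $\mathsf H$. So $t$ is resonant exactly when the conic $\mathsf H$ splits into lines, that is, when $\det\mathsf H=0$. This agrees with the direct computation.
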